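\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Strongly Free Positions]{Strongly Free Positions of Hyperfinite
Subfactors and Matroid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that any finite family of irreducible finite index subfactors of
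the hyperfinite II$_1$ factor can be moved, by automorphisms, so that their
algebras of bimodule maps generate the free product von Neumann algebra on the
orthogonal complement of the scalars. In particular the Jones projections
become freely independent. This determines the largest possible angle between
two given subfactors, of indices $\lambda$ and $\mu$. Its cosine is the
Ramanujan bound $(\sqrt{\lambda-1}+\sqrt{\mu-1})/\sqrt{\lambda\mu}$. We also
determine the range of an associated conjugacy invariant for positions of
direct sums of even subfactors and matroid algebras. The range is an interval,
and it reduces to a point only for two summands of index 2.
\end{abstract}

\maketitle

\section{Introduction}

A relative position of subfactors $P_1,\dots,P_n$ of a factor $M$ is an
$n$-tuple $Q_i=\theta_i(P_i)$, where the $\theta_i$ are automorphisms of $M$.
Thus the individual inclusions are fixed and only their arrangement varies.
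Each position gives a direct sum inclusion
\[
Q_1\oplus\dots\oplus Q_n\subseteq M\otimes M_n(\C).
\]
For matroid algebras, the unions of chains of full matrix algebras, Power
\cite{pow} classified the generic regular inclusions of this kind with two
summands of index 2, by means of $K_0$ and partial isometry homology. We
consider any number of summands, of any finite indices, and we ask which
relative positions can occur.

The basic measure of relative position is the system of Jones projections
$e_i:L^2(M)\to L^2(Q_i)$. For two subfactors the spectrum of $e_1e_2e_1$ gives
the angles of Sano and Watatani \cite{san-wat}. See also Jones \cite{jon-two}.
The projection $e_i$ belongs to the finite-dimensional algebra $A_i$ of
$Q_i$-bimodule maps on $L^2(M)$, which carries a canonical trace. Our main
result is that these algebras can always be made freely independent.

Throughout, $M$ is the hyperfinite II$_1$ factor, $n\ge2$, and $P_1,\dots,P_n$
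are proper irreducible subfactors of finite index. We put
$a_i=[M:P_i]^{-1}\le\frac12$ and $\ck=L^2(M)\ominus\C1$.

\begin{thm}\label{main}
There is a relative position of $P_1,\dots,P_n$ for which the actions of
$A_1,\dots,A_n$ on $\ck$ extend to a faithful normal representation of the
tracial free product $A_1*\dots*A_n$, and for which the bimodule systems of the
subfactors are free. The automorphisms may be chosen to preserve any given
weakly dense unital matroid subalgebra.
\end{thm}

We call such a position \emph{strongly free}. Nothing is assumed about the
origin of the subfactors. They need not be amenable or come from commuting
squares, and by \cite{wan-wu} the indices may be any real numbers not less than
16. Strongly free positions are extremal among all positions.

\begin{thm}\label{angle}
Let $n=2$ and write $a_i=\sin^2\alpha_i$ with $0<\alpha_i\le\pi/4$. In every
relative position
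\[
\|e_1e_2|_{\ck}\|\ \ge\ \sin(\alpha_1+\alpha_2).
\]
In a strongly free position equality holds and, off its kernel,
$e_1e_2e_1|_\ck$ is absolutely continuous with spectrum
$[\sin^2(\alpha_1-\alpha_2),\sin^2(\alpha_1+\alpha_2)]$.
\end{thm}

The largest possible angle between the trace zero parts of the two subfactors
is therefore $\pi/2-\alpha_1-\alpha_2$. The inequality is the counterpart of the
Alon--Boppana bound for biregular graphs \cite{fen-li}. Its attainment is the
counterpart, for real degrees, of the existence of biregular Ramanujan graphs
\cite{mss}.

The angle may change when one subfactor is moved by an inner automorphism, so it
is not an invariant of the direct sum inclusion. In Section 2 we define a
version which is an invariant, the \emph{essential overlap} $\nu$. For
$\omega\ge0$ let
\begin{equation}\label{comega}
c(\omega)=\omega+\tfrac12\sum_{i=1}^n
\Big(1-\omega+\sqrt{(1-\omega)^2+4a_i\omega}\Big),
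\qquad c_0=\min_{\omega\ge0}c(\omega).
\end{equation}
An \emph{even} subfactor is one which contains a $2^\infty$ tensor factor of
the matroid algebra (Definition \ref{even}). Evenness can always be arranged
by tensoring, without change of standard invariant.

\begin{thm}\label{range}
Every relative position of $P_1,\dots,P_n$ satisfies $c_0\le\nu\le n$, and the
value $c_0$ is attained by a strongly free position. If the subfactors are even
then every value in $[c_0,n]$ is attained by a position whose bimodule systems
are free. Moreover $c_0=n$ if and only if $n=2$ and both indices equal $2$.
\end{thm}

Thus the case treated in \cite{pow} is the only one in which this continuous
invariant is absent.

If the $P_i$ are fixed point algebras of finite groups then the existence of a
strongly free position follows from the Bernoulli shift of the free product of
the groups, as used by Jones \cite{jon-conv}. No such shift is available for a
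general subfactor. The closest general result is the theorem of Vaes
\cite[Theorem 5.1]{vae} that a generic automorphism makes two countable systems
of bimodules free. This algebraic freeness gives no control of norms, and by
Theorem \ref{range} it is compatible with every value of $\nu$. Angles between
central sequence algebras have recently been prescribed by Bisch and Nicoara
\cite{bis-nic}, in a small interval, for certain Temperley--Lieb--Jones and
Fuss--Catalan subfactors built from magic unitaries. The invariant $\nu$ is a
relative of theirs and, as in their work, its value is adjusted by inserting a
copy of $M_2(\C)$ at infinitely many stages.

We build the automorphisms by a back and forth construction with matrix
algebras. At each stage a new matrix algebra is chosen to suit one of the
subfactors and is placed generically for all the others. Nothing is known about
its behaviour for the first subfactor, but in an alternating product this
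ignorance affects only the first and last terms. A square summability condition
therefore survives every stage. The use of square summable coefficients in an
inductive construction has a precedent in Popa's coarse decompositions
\cite{pop-coarse}.

Section 2 contains the definitions and Section 3 gives two lemmas on embeddings
of matrix algebras. The construction and the proof of Theorem \ref{main} are in
Section 4. Theorems \ref{angle} and \ref{range} are proved in Section 5, and in
Section 6 we return to matroid algebras.

\section{Free Positions and Essential Overlap}

Fix a weakly dense unital matroid $*$-subalgebra $D\subseteq M$, the union of a
chain $L_1\subset L_2\subset\dots$ of full matrix algebras. We write $\tau$ for
the normalised trace. A \emph{matrix subalgebra} is a unital $*$-subalgebra $F$
which is a full matrix algebra, and $p_F$ is the projection of $L^2(M)$ onto
$F$. All homomorphisms are $*$-homomorphisms. Automorphisms of $D$ preserve
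$\tau$ and so extend to $M$.

Let $X$ be a Hilbert $M$-bimodule of finite index. We use the standard facts on
bimodules given in \cite{bis}. The \emph{bounded} vectors, those $\xi$ with
$\|x\xi\|+\|\xi x\|\le C\|x\|_2$ for some $C$ and all $x$ in $M$, are dense in
$X$. Two bounded vectors define a bounded \emph{coefficient operator} on
$L^2(M)$ by
\[
\ip{T_{\xi,\eta}x}{y}=\ip{x\xi}{\eta y},\qquad x,y\in M.
\]
From the definition of the relative tensor product $X\otimes_MX'$ we have
\begin{equation}\label{mult}
T_{\xi\otimes\xi',\,\eta\otimes\eta'}=T_{\xi',\eta'}T_{\xi,\eta}.
\end{equation}
We say that $T_{\xi,\eta}$ is \emph{proper} if $X$ has no nonzero central
vector.

Let $P\subset M$ be irreducible of index $a^{-1}$, with Jones projection $e$
and tower $M\subset M^{(1)}\subset M^{(2)}\subset\dots$ \cite{jon}. The algebra
of $P$-bimodule maps on $L^2(M)$ is $A=P'\cap M^{(1)}$, and we give it the trace
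of $M^{(1)}$. By irreducibility $A$ leaves $\C1$ invariant, and hence also
$\ck$. For $z$ in $M^{(1)}$ and $x,y$ in $M$,
\[
\ip{zx}{y}_{L^2(M)}=a^{-1}\tau(y^*zxe)
=a^{-1}\ip{xe}{z^*y}_{L^2(M^{(1)})}.
\]
If $z\in A$ has trace zero then $E_M(z)=0$, by irreducibility, and $e$ may be
replaced by $e-a$ in the last expression. Thus
\begin{equation}\label{coef}
z=a^{-1}T_{e-a,\,z^*}\qquad(z\in A,\ \tau(z)=0).
\end{equation}
Both vectors lie in $L^2(M^{(1)})\ominus L^2(M)$, which has no nonzero central
vector since $M'\cap M^{(1)}=\C$. So the trace zero elements of $A$ are proper
coefficient operators.

Write $\cf(P)$ for the countable set of classes of nontrivial irreducible
$M$-bimodules which occur in some $L^2(M^{(k)})$.

\begin{defn}
A position $(Q_1,\dots,Q_n)$ is \emph{free} if no product
$X_1\otimes_M\dots\otimes_MX_r$, with $r\ge1$, $X_k\in\cf(Q_{i_k})$ and
$i_k\ne i_{k+1}$, has a nonzero central vector. It is \emph{strongly free} if,
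in addition, the actions of the algebras $A_i$ on $\ck$ extend to a faithful
normal representation of the free product
\[
(\cn,\tr)=(A_1,\tau)*\dots*(A_n,\tau).
\]
\end{defn}

By Frobenius reciprocity the first condition is the usual freeness of bimodule
systems \cite{bis-jon}, \cite{vae}.

Choose an orthonormal basis $\cb_i$ for the trace zero part of $A_i$. A
\emph{reduced word} is a finite sequence of letters from
$\cb_1\sqcup\dots\sqcup\cb_n$ in which adjacent letters come from different
sets. The reduced words, including the empty word, span the algebraic free
product $\ca\subseteq\cn$ and form an orthonormal basis for $L^2(\cn)$. We write
$f_i$ for the copy of $e_i$ in $\cn$. The $f_i$ are free projections with
$\tr(f_i)=a_i$.

\begin{defn}\label{even}
A subfactor $P$ is \emph{even} if there is a decomposition $D=D_0\otimes J$ in
which $J$ is the matroid algebra of type $2^\infty$ and $J\subseteq P$.
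\end{defn}

Fix a free ultrafilter on $\mathbb N$. The weakly null sequences in $L^2(M)$,
with the limit inner product along the ultrafilter, give a Hilbert space
$\ch_\infty$ after separation and completion. Bounded operators on $L^2(M)$ act
on $\ch_\infty$ termwise, and compact operators act as zero. Let $\cm_\infty$ be
the closed subspace determined by the weakly null sequences in $M$ which are
bounded in operator norm. It is invariant for conditional expectations and
automorphisms.

\begin{defn}
The \emph{essential overlap} of a position $(Q_1,\dots,Q_n)$ is
\[
\nu=\sup\Big\|\sum_{i=1}^n e_{u_iQ_iu_i^*}\big|_{\cm_\infty}\Big\|,
\]
where the supremum is over all unitaries $u_1,\dots,u_n$ in $M$.
\end{defn}

\begin{prop}\label{inv}
The essential overlap is a conjugacy invariant for the inclusion
$Q_1\oplus\dots\oplus Q_n\subseteq M\otimes M_n(\C)$.
\end{prop}

\begin{proof}
Let $\Psi$ be an automorphism carrying $\oplus Q_i$ onto $\oplus Q_i'$. It
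permutes the projections $1\otimes e_{ii}$, and after renumbering we may assume
that it fixes them. Then $\Psi(1\otimes e_{i1})=u_i\otimes e_{i1}$ with $u_i$
unitary, and $\Psi(x\otimes e_{11})=\psi(x)\otimes e_{11}$ for an automorphism
$\psi$ of $M$. Hence $Q_i'=u_i\psi(Q_i)u_i^*$. Neither $\psi$ nor the unitaries
alter $\nu$.
\end{proof}

\section{Generic Embeddings}

The first lemma is a weak form of the free independence phenomenon of Popa
\cite{pop-free}. We give a direct proof.

\begin{lma}\label{generic}
Let $F$ and $G$ be commuting matrix subalgebras of $D$, let $\ct$ be a finite
set of proper coefficient operators and let $\epsilon>0$. There is a unitary $u$
in $F'\cap D$ such that the algebra $K$ generated by $F$ and $uGu^*$ satisfies
\[
\|p_KTp_K-p_FTp_F\|<\epsilon\qquad(T\in\ct).
\]
\end{lma}

\begin{proof}
Let $T=T_{\xi,\eta}$, let $f,g\in F$ and let $y,z\in G$. With $\zeta=f\xi g^*$
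put
\[
\varphi(u)=\ip{T(f\,uyu^*)}{g\,uz^*u^*}=\ip{uyu^*\,\zeta\,uzu^*}{\eta}.
\]
The corresponding matrix entry of $p_FTp_F$ is $\tau(y)\tau(z)\ip\zeta\eta$.
It will be enough to bring finitely many such functions $\varphi$ close to these
values simultaneously.

Let $L\cong M_d(\C)$ run through a chain of matrix subalgebras containing $G$,
with union $F'\cap D$, and let $u$ be Haar distributed in the special unitary
group of $L$. Since $\zeta$ is a bounded vector, $\varphi$ is Lipschitz for
$\|\cdot\|_2$ with a constant independent of $d$. By concentration of measure on
$SU(d)$ \cite[Section 4.4]{agz}, for each $\delta>0$ the probability that
$\varphi$ differs from its mean by more than $\delta$ tends to zero as
$d\to\infty$. It remains to find the limit of the mean.

The commutant of the operators $u\otimes u$ is spanned by the identity and the
flip. Thus, with $e_{kl}$ matrix units for $L$,
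\[
\int uyu^*\otimes uzu^*\,du
=\alpha\,1\otimes1+\beta\,d^{-1}\sum_{k,l}e_{kl}\otimes e_{lk}.
\]
Applying $\tau\otimes\tau$, and multiplication followed by $\tau$, gives
$\alpha+\beta d^{-2}=\tau(y)\tau(z)$ and $\alpha+\beta=\tau(yz)$. So $\beta$ is
bounded and $\alpha\to\tau(y)\tau(z)$. The mean of $\varphi$ is
$\alpha\ip\zeta\eta+\beta\ip{Z_L\zeta}{\eta}$, where
\begin{equation}\label{ZL}
Z_L\zeta=d^{-1}\sum_{k,l}e_{kl}\zeta e_{lk}
\end{equation}
is the orthogonal projection of $\zeta$ onto the $L$-central vectors.

The vectors $Z_L\zeta$ converge to a vector $\zeta'$ which commutes with
$F'\cap D$. Let $f_{kl}$ be matrix units for $F$. Each vector
$\zeta_{kl}=\sum_jf_{jk}\zeta'f_{lj}$ commutes with $F$ and with $F'\cap D$, and
so is zero, $T$ being proper. Hence $\zeta'=\sum f_{kl}\zeta_{kl}=0$, and the
mean has the required limit.
\end{proof}

The second lemma is needed only for Theorem \ref{range}. It interpolates between
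a generic copy of $M_2(\C)$ and a copy inside the subfactor.

\begin{lma}\label{plant}
Let $P$ be an even irreducible subfactor of index $a^{-1}$ with Jones projection
$e$. Let $F\subseteq D$ be a matrix subalgebra, $\ct$ a finite set of bounded
operators on $L^2(M)$, $t\in[0,1]$ a dyadic rational and $\epsilon>0$. Put
$s=t+(1-t)a$. There is a unital copy $G$ of $M_2(\C)$ in $F'\cap D$ such that,
with $q=p_{F\vee G}-p_F$,

(i) $\|qTp_F\|<\epsilon$ and $\|p_FTq\|<\epsilon$ for $T$ in $\ct$,

(ii) $qeq\le(s+\epsilon)q$, and $\|qey-sy\|_2\le\epsilon\|y\|_2$ for every $y$ in
$G$ of trace zero.
\end{lma}

\begin{proof}
Choose a matrix subalgebra $F^+\supseteq F$ of $D$ such that
$(1-p_{F^+})Tp_F$ and $(1-p_{F^+})T^*p_F$ have norm less than $\epsilon$ for $T$
in $\ct$. If $G$ commutes with $F^+$ then $qp_{F^+}=0$ and (i) holds.

Write $D=D_0\otimes J$ as in Definition \ref{even} and choose a unital copy
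$G_1\subseteq J$ of $M_2(\C)$ which commutes with $F^+$. By \eqref{coef} and
Lemma \ref{generic} there is a unitary $u$ in $(F^+)'\cap D$ such that the
compression of $e-a$ to $(F^+\vee uG_1u^*)\ominus F^+$ has norm less than
$\epsilon$. Choose a matrix subalgebra $J_0$ of $J$ such that $D_0\otimes J_0$
contains $F^+$, $G_1$ and $u$, and a projection $z$ of trace $t$ in $J_0'\cap J$.
Let
\[
v=z+(1-z)u,\qquad G=vG_1v^*.
\]
Then $v$ is a unitary commuting with $F^+$, and $vxv^*=zx+(1-z)uxu^*$ for $x$ in
$F\vee G_1$.

Since $J\subseteq P$, the expectation $E_P$ is $J$-bimodular and preserves the
commutant of $J_0'\cap J$ in $M$. For $w$ in this commutant
$\tau(zw)=t\tau(w)$. Therefore, for $x,x'$ in $F\vee G_1$,
\[
\ip{e(vxv^*)}{vx'v^*}=t\ip{ex}{x'}+(1-t)\ip{e(uxu^*)}{ux'u^*}.
\]
Also $E_P(fy)=E_P(f)y$ for $f\in F$ and $y\in G_1$, and $E_P(f)$ commutes with
$G_1$. So the compression of $e$ to $F\otimes G_1$ is $C\otimes1$, where $C$ is
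the compression of $e$ to $F$. It follows that on
$\ran q=F\otimes(G\ominus\C1)$ the operator $qeq$ is within $\epsilon$ of
$(tC+(1-t)a)\otimes1$. As $C\le1$ and $C1=1$ we obtain (ii).
\end{proof}

\section{Strongly Free Positions}

We construct matrix algebras $F_m=G_1\otimes\dots\otimes G_m$, with $F_0=\C$ and
$G_m\ne\C$, together with compatible unital embeddings $\phi_i:F_m\to D$ for
$1\le i\le n$. Each stage $m\ge1$ has a \emph{type}. For Theorem \ref{main} the
types are $1,\dots,n,*$, repeated periodically. For Theorem \ref{range} the
period includes a further type $0$.

For each $i$ let $\ct_i$ be a sequence of proper coefficient operators which
lists $e_i-a_i$, the elements of $\cb_i$, and the operators $T_{\xi,\eta}$ with
$\xi,\eta$ in a fixed countable dense set of bounded vectors of $X$, for each $X$
in $\cf(P_i)$. Let $\ct_{i,m}$ consist of $\cb_i$ and the first $m$ terms of
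$\ct_i$. We identify $F_m$ with $\phi_i(F_m)$ when considering an operator $T$
in $\ct_i$, and write $p_m$ for the projection onto $F_m$ and
$q_m=p_m-p_{m-1}$. The compression $p_mTp_m$ is thus an operator on $F_m$ which
is fixed at stage $m$.

Suppose that the embeddings are defined on $F_{m-1}$. They are unitarily
equivalent in $D$, so if one of them extends to $F_{m-1}\otimes G_m$ then they
all do. By Lemma \ref{generic} an extension of $\phi_j$ can then be chosen to be
\emph{generic}, in the sense that
\begin{equation}\label{gen}
\|p_mTp_m-p_{m-1}Tp_{m-1}\|<\epsilon_m\qquad(T\in\ct_{j,m}).
\end{equation}
Here $0<\epsilon_m\le2^{-m}$. The stages are as follows.

\medskip
(a) \emph{Type $i$, for $1\le i\le n$.} Choose $G_m$ and extend $\phi_i$ so that
$\phi_i(F_m)\supseteq L_m$. Then choose $\epsilon_m$, and extend $\phi_j$
generically for every $j\ne i$.

\medskip
(b) \emph{Type $*$.} Choose any $G_m$ for which extensions exist. Then choose
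$\epsilon_m$, and extend every $\phi_j$ generically.

\medskip
(c) \emph{Type $0$, for even subfactors only.} Let $G_m=M_2(\C)$ and extend each
$\phi_j$ by Lemma \ref{plant}, applied to $P_j$ and $\ct_{j,m}$, with
$\epsilon=2^{-m}$ and a dyadic rational $t_m$ independent of $j$.

\medskip
By (a) each $\phi_i$ is an isomorphism of $\bigcup F_m$ onto $D$. Identify these
two algebras by $\phi_1$ and put
\[
\theta_i=\phi_1\phi_i^{-1},\qquad Q_i=\theta_i(P_i).
\]
We transport $e_i$, $A_i$ and $\ct_i$ by $\theta_i$ without change of notation.
They are then the corresponding objects for $Q_i$, and their compressions to
$F_m$ are those fixed above. For each type $k$ let $\Pi_k$ be the sum of the
projections $q_m$ over the stages of type $k$. If type $0$ is not used then
$\Pi_0=0$.

These projections give a paradoxical decomposition, modulo compact operators, of
the kind used by Powers \cite{powers}.

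\begin{lma}\label{pingpong}
For $T$ in $\ct_i$ the operator
\[
(1-\Pi_i)T(1-\Pi_i)-\sum_{m\text{ of type }0}q_mTq_m
\]
is compact.
\end{lma}

\begin{proof}
Let $\Delta_m=p_mTp_m-p_{m-1}Tp_{m-1}$, so that $T=p_0Tp_0+\sum\Delta_m$ in the
strong topology. If $m$ has type $i$ then $(1-\Pi_i)p_m=(1-\Pi_i)p_{m-1}$, and
the compression of $\Delta_m$ by $1-\Pi_i$ is zero. Let $m$ be so large that
$T\in\ct_{i,m}$. If $m$ has type $0$ then $\|\Delta_m-q_mTq_m\|\le2^{1-m}$, by
Lemma \ref{plant}(i). For the remaining types $\|\Delta_m\|\le2^{-m}$, by
\eqref{gen}. The operator in question is therefore a norm convergent sum of
finite rank operators.
\end{proof}

\begin{prop}\label{free}
Every position given by the construction is free.
\end{prop}

\begin{proof}
Let $X=X_1\otimes_M\dots\otimes_MX_r$, with $X_k\in\cf(Q_{i_k})$ and
$i_k\ne i_{k+1}$. Let $\zeta,\zeta'$ be elementary tensors of vectors from the
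chosen dense sets. By \eqref{mult}, $T_{\zeta,\zeta'}=T_r\cdots T_1$ with
$T_k\in\ct_{i_k}$. Lemma \ref{pingpong} shows that, modulo compact operators,
$T_k\Pi_j=\Pi_{i_k}T_k\Pi_j$ whenever $j\notin\{0,i_k\}$. Applying this
successively, starting with $j=*$, we see that $\Pi_*T_{\zeta,\zeta'}\Pi_*$ is
compact.

For $m$ of type $*$ let $w_m$ be a unitary of trace zero in $G_m$. These form an
orthonormal sequence in $\ran\Pi_*$, and so
\[
\ip{w_m\zeta w_m^*}{\zeta'}=\ip{T_{\zeta,\zeta'}w_m}{w_m}\to0.
\]
By linearity and density the left side tends to zero for all $\zeta,\zeta'$ in
$X$. Hence $X$ has no nonzero central vector.
\end{proof}

To remove the compact errors we must choose the numbers $\epsilon_m$ with more
care. Let $B=(B_b)$ be a family of operators on a finite-dimensional Hilbert
space, indexed by the letters $b\in\cb_1\sqcup\dots\sqcup\cb_n$. For a reduced
word $w$ let $B_w$ be the corresponding product, with $B_\emptyset=1$. Say that
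$B$ is \emph{summable} if $\sum_w\|B_w\|^2<\infty$. When the $B_b$ are
compressions, $w\mapsto B_w$ is the free product of the compression maps in the
sense of Boca \cite{boc}.

\begin{lma}\label{open}
Let $B$ be summable and let $\delta>0$. Then every family $B'$ sufficiently close
to $B$ is summable and satisfies $\sum_w\|B'_w-B_w\|^2<\delta$.
\end{lma}

\begin{proof}
Let $\sigma_r(B)$ be the sum of $\|B_w\|^2$ over the reduced words of length $r$.
This is continuous in $B$, and $\sigma_{r+r'}\le\sigma_r\sigma_{r'}$. Choose
$r\ge1$ with $\sigma_r(B)<\frac12$. On a bounded neighbourhood of $B$ we have
$\sigma_r(B')<\frac12$, so that $\sigma_l(B')$ decays geometrically in $l$,
uniformly on this neighbourhood. The tails of the sum are thus uniformly small,
and each term is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the construction without type $0$. Let $\ck_m=F_m\ominus\C1$ and let $B^m$ be
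the family of compressions of the letters to $\ck_m$. We arrange inductively that
$B^m$ is summable. This is trivial for $m=0$.

Suppose that $m$ has type $i$ and that $\phi_i$ has been extended. Then $B^m_b$
is determined for $b\in\cb_i$. Define a family $\tilde B$ on $\ck_m$ by
\[
\tilde B_b=B^m_b\quad(b\in\cb_i),\qquad
\tilde B_b=B^{m-1}_b\oplus0\quad(b\notin\cb_i).
\]
If $m$ has type $*$ use the second formula for all letters.

In a reduced word no two letters of $\cb_i$ are adjacent. In the product
$p_{m-1}\tilde B_wp_{m-1}$ each such letter therefore has $p_{m-1}$ on both
sides, and so
\begin{equation}\label{same}
p_{m-1}\tilde B_wp_{m-1}=B_w^{m-1}\oplus0
\end{equation}
for every reduced word $w$. If $w$ is nonempty and neither of its end letters is
in $\cb_i$ then $\tilde B_w=B^{m-1}_w\oplus0$. Every reduced word is obtained
from such a word, or from the empty word, by adjoining at most one letter of
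$\cb_i$ at each end. Hence $\tilde B$ is summable. For type $*$ both
\eqref{same} and summability are immediate.

The family $\tilde B$ is known before $\epsilon_m$ is chosen, and \eqref{gen}
gives $\|B^m_b-\tilde B_b\|<\epsilon_m$ for all $b$. By Lemma \ref{open} we can
choose $\epsilon_m$ so that $B^m$ is summable and
\begin{equation}\label{close}
\sum_w\|B^m_w-\tilde B_w\|^2\le4^{-m}.
\end{equation}
This completes the induction.

Let $\pi$ be the representation of $\ca$ on $\ck$ given by the resulting
position. For a unit vector $x$ in $\ck_l$ and $m\ge l$ define functions on
reduced words by
\[
\psi_x^m(w)=\ip{B^m_wx}{x},\qquad\psi_x(w)=\ip{\pi(w)x}{x}.
\]
Each $\psi_x^m$ is square summable, and by \eqref{same} and \eqref{close} we have
$\|\psi^m_x-\psi^{m-1}_x\|_{\ell^2}\le2^{-m}$ for $m>l$. Since $p_m\to1$
strongly, $\psi_x^m\to\psi_x$ pointwise. Thus $\psi_x$ is square summable and
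\begin{equation}\label{tail}
\|\psi_x-\psi_x^l\|_{\ell^2}\le2^{-l}.
\end{equation}

We now follow Godement's argument for square summable positive definite
functions. The reduced words are an orthonormal basis for $L^2(\cn)$, so the
state $y\mapsto\ip{\pi(y)x}{x}$ on $\ca$ is bounded for $\|\cdot\|_2$. It
extends to a normal functional on $\cn$, which is positive by the Kaplansky
density theorem. The cyclic subrepresentation of $\pi$ generated by $x$ therefore
extends to a normal representation of $\cn$. Take the direct sum of these
representations over a countable total set of vectors $x$. There is a bounded
intertwiner with dense range from this sum to $\pi$, and by polar decomposition
$\pi$ is equivalent to a subrepresentation of it. Hence $\pi$ extends normally to
$\cn$.

Finally let $l$ have type $*$ and let $x_l$ be a unit vector in $\ran q_l$. At
stage $l$ we have $\tilde B_wx_l=0$ for every nonempty $w$. By \eqref{close} and
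\eqref{tail}, $\psi_{x_l}$ is within $2^{1-l}$, in $\ell^2$, of the indicator
function of the empty word. That is,
\[
|\ip{\pi(y)x_l}{x_l}-\tr(y)|\le2^{1-l}\|y\|_2\qquad(y\in\cn).
\]
If $\pi(y)=0$ then this inequality, applied to $y^*y$ with $l\to\infty$, gives
$\tr(y^*y)=0$. So $\pi$ is faithful. By Proposition \ref{free} the position is
also free.
\end{proof}

\noindent{\bf Remark.} If $P_i$ is the fixed point algebra of an outer action of
a finite-dimensional Kac algebra then $A_i$ is that Kac algebra, acting on
$L^2(M)$. In this case the theorem gives an action of the free product whose
representation on $\ck$ is quasi-equivalent to the regular representation. This
is the spectral property which, for groups, is supplied by the Bernoulli shift.

\section{Angles and the Range of the Invariant}

For $\omega>0$ let $\gamma_i>1$ be the larger root of
\begin{equation}\label{gamma}
\gamma_i(\gamma_i-1)=\omega(\gamma_i-1+a_i),
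\end{equation}
and put $r_i=a_i(1-a_i)(\gamma_i-1+a_i)^{-2}$. Then \eqref{comega} reads
$c(\omega)=\sum\gamma_i-(n-1)\omega$. Differentiating \eqref{gamma} gives
$d\omega/d\gamma_i=1+r_i$, and so
\begin{equation}\label{deriv}
c'(\omega)=1-\sum_i\frac{r_i}{1+r_i}.
\end{equation}
As $\omega$ increases from $0$ to $\infty$, $c'(\omega)$ increases strictly from
$1-\sum(1-a_i)\le0$ to $1$. Thus $c$ has a unique minimum point
$\omega_0\ge0$, and $c'(\omega)\to0$ as $\omega$ decreases to $\omega_0$. Since
$c(0)=n$ we have $c_0=n$ precisely when $\sum(1-a_i)=1$, that is, when $n=2$ and
$a_1=a_2=\frac12$. This is the last assertion of Theorem \ref{range}.

The next lemma is a variant of the norm calculations of Akemann and Ostrand
\cite{ake-ost} and Lehner \cite{leh}.

\begin{lma}\label{norm}
Let $e_1,\dots,e_n$ be projections on a Hilbert space, with sum $H$, and let
$\Pi_0,\Pi_1,\dots,\Pi_n$ be mutually orthogonal projections. Suppose that for
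some numbers $s_i\in[a_i,1]$,
\[
(1-\Pi_i)e_i(1-\Pi_i)=a_i(1-\Pi_i-\Pi_0)+S_i,\qquad 0\le S_i\le s_i\Pi_0.
\]
For $\omega>0$ put
\[
h_i=\frac{\gamma_i(\gamma_i-1)}{\gamma_i-1+s_i},\qquad
h=\sum_ih_i-(n-1)\omega.
\]

(i) If $h\ge0$ then $H\le c(\omega)$.

(ii) Let $\omega>\omega_0$ and let $\xi$ be a unit vector in $\ran\Pi_0$ with
$S_i\xi=s_i\xi$ for all $i$. Then the cyclic subspace of $\xi$ for
$e_1,\dots,e_n$ contains a vector $\eta$ with
\[
\Pi_0\eta=\xi,\qquad(c(\omega)-H)\eta=h\xi.
\]
If $s_i=a_i$ for all $i$ then $h=\omega$ and $\|\eta\|^2=1/c'(\omega)$.
\end{lma}

\begin{proof}
We use the identity
\begin{equation}\label{res}
(\gamma_i-e_i)(\gamma_i-1+e_i)=\gamma_i(\gamma_i-1).
\end{equation}

(i) If $Y$ is positive and invertible and $p$ is a projection then
$Y\ge(pY^{-1}p)^{-1}$, where the outer inverse is taken on $\ran p$. Indeed
$Y^{-1/2}(pY^{-1}p)^{-1}Y^{-1/2}$ is a projection. Take $Y=\gamma_i-e_i$ and
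$p=1-\Pi_i$. By \eqref{gamma} and \eqref{res},
$pY^{-1}p\le\omega^{-1}(p-\Pi_0)+h_i^{-1}\Pi_0$, and hence
\[
\gamma_i-e_i\ \ge\ \omega(1-\Pi_i-\Pi_0)+h_i\Pi_0.
\]
Summing over $i$ gives $\sum\gamma_i-H\ge(n-1)\omega+h\Pi_0$, which proves (i).

(ii) Put
\[
R_i=\frac{e_i-a_i}{\gamma_i-1+a_i},\qquad
\xi_i=\frac{e_i-s_i}{\gamma_i-1+s_i}\,\xi.
\]
By hypothesis $\xi_i\in\ran\Pi_i$. If $\zeta\in\ran(1-\Pi_i-\Pi_0)$ then
$(1-\Pi_i)e_i\zeta=a_i\zeta$, so that $R_i\zeta\in\ran\Pi_i$ and
$\|R_i\zeta\|^2=r_i\|\zeta\|^2$. Consider the equations
\begin{equation}\label{fix}
\eta_i=\xi_i+R_i\sum_{j\ne i}\eta_j,\qquad\eta_i\in\ran\Pi_i,\quad1\le i\le n.
\end{equation}
Give $n$-tuples the squared norm $\sum\|\eta_i\|^2/(1+r_i)$. The linear part of
the right side of \eqref{fix} then has squared norm
\[
\sum_j\|\eta_j\|^2\sum_{i\ne j}\frac{r_i}{1+r_i}
=\sum_j\|\eta_j\|^2\Big(\frac1{1+r_j}-c'(\omega)\Big),
\]
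by \eqref{deriv}. Since $c'(\omega)>0$ it is a strict contraction. Iteration from
zero gives a solution of \eqref{fix} in the cyclic subspace of $\xi$.

Let $\eta=\xi+\sum\eta_j$. For each $i$ we have
$\eta=(\xi+\xi_i)+(1+R_i)\sum_{j\ne i}\eta_j$, and so \eqref{res} gives
\[
(\gamma_i-e_i)\eta=h_i\xi+\omega\sum_{j\ne i}\eta_j.
\]
Summing over $i$ we obtain $(c(\omega)-H)\eta=h\xi$.

If $s_i=a_i$ for all $i$ then $h_i=\omega$ and $\eta_i=R_i(\eta-\eta_i)$. As
before $\|\eta_i\|^2=r_i(\|\eta\|^2-\|\eta_i\|^2)$. By \eqref{deriv},
$\|\eta\|^2=1+(1-c'(\omega))\|\eta\|^2$, as required.
\end{proof}

\begin{lma}\label{freenorm}
In $\cn$ we have $\|f_1+\dots+f_n\|=c_0$.
\end{lma}

\begin{proof}
On $L^2(\cn)$ let $\Pi_0$ be the projection onto $\C1$ and let $\Pi_i$ be the
projection onto the span of the reduced words whose leftmost letter is in
$\cb_i$. Then $f_i-a_i$ maps $\ran(1-\Pi_i)$ into $\ran\Pi_i$, and Lemma
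\ref{norm} applies with $s_i=a_i$ and $\xi=1$. Part (i) gives $\sum f_i\le c_0$.
In part (ii) we have
$\|(c(\omega)-\sum f_i)\eta\|=\omega\sqrt{c'(\omega)}\,\|\eta\|$. Letting
$\omega$ decrease to $\omega_0$ shows that $c_0$ is in the spectrum.
\end{proof}

We now obtain the Alon--Boppana bound. It comes from comparing moments with those
of the free projections.

\begin{prop}\label{lower}
In every relative position the restriction of $H=e_1+\dots+e_n$ to $\cm_\infty$
has norm at least $c_0$.
\end{prop}

\begin{proof}
Let $d_i=e_i-a_i$. Then $d_i^2=(1-2a_i)d_i+a_i(1-a_i)$, and the coefficients here
are nonnegative. It follows that $H^k$ is a scalar plus a nonnegative combination
of products $d_{i_1}\cdots d_{i_r}$ with $r\ge1$ and $i_l\ne i_{l+1}$. The same
expansion holds for the free projections, for which these products have trace
zero. So the scalar is $\mu_k=\tr((\sum f_i)^k)$.

By \eqref{coef} and \eqref{mult} each of the products has the form
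$T_{\zeta,\zeta}$. For a matrix subalgebra $L$, a computation with matrix units
shows that the operator trace of $p_LT_{\zeta,\zeta}p_L$ is
$(\dim L)\ip{Z_L\zeta}{\zeta}\ge0$, with $Z_L$ as in \eqref{ZL}. Hence the
operator trace of $p_LH^kp_L$ is at least $\mu_k\dim L$.

Every full matrix algebra has an orthonormal basis of unitaries containing $1$.
Taking tensor products we obtain an orthonormal basis $v_1,v_2,\dots$ of $L^2(M)$
consisting of unitaries, such that each $L_m$ is spanned by an initial segment.
By the last paragraph $\limsup_j\ip{H^kv_j}{v_j}\ge\mu_k$. A suitable subsequence
therefore gives a unit vector $v$ in $\cm_\infty$ with $\ip{H^kv}{v}\ge\mu_k$.
Since $\tr$ is faithful, $\mu_k^{1/k}\to c_0$ by Lemma \ref{freenorm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angle}]
For free projections with $a_1+a_2\le1$, the distribution of $f_1f_2f_1$ consists
of an atom at $0$ and an absolutely continuous part whose support is the interval
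with end points
\[
\Big(\sqrt{a_1(1-a_2)}\pm\sqrt{a_2(1-a_1)}\Big)^2=\sin^2(\alpha_1\pm\alpha_2).
\]
See \cite[Section 3.6]{vdn}. This gives the assertions for strongly free
positions. Two nonzero projections $p,q$ satisfy $\|p+q\|=1+\|pq\|$, and so
$c_0=1+\sin(\alpha_1+\alpha_2)$. In any position the norm of $e_1+e_2$ on $\ck$
dominates its norm on $\ch_\infty$. The inequality now follows from Proposition
\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Plainly $\nu\le n$, and $\nu\ge c_0$ by Proposition \ref{lower}.

Suppose that the subfactors are even and let $c\in(c_0,n]$. Choose
$\omega>\omega_0$ with $c(\omega)=c$. For $t\in[0,1]$ put $s_i=t+(1-t)a_i$. The
number $h$ of Lemma \ref{norm} is continuous in $t$. It equals $\omega>0$ at
$t=0$ and $c-n\le0$ at $t=1$. Fix $t$ with $h=0$, and carry out the construction
of Section 4, including type $0$, with $t_m\to t$. The position is free, by
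Proposition \ref{free}.

Consider the operators $e_i$ and $\Pi_k$ on $\ch_\infty$. By Lemma
\ref{pingpong}, applied to $e_i-a_i$, the identity assumed in Lemma \ref{norm}
holds, with $S_i$ induced by the sum of the operators $q_me_iq_m$ over the stages
of type $0$. By Lemma \ref{plant}(ii), $0\le S_i\le s_i\Pi_0$ on $\ch_\infty$.

Let $u_1,\dots,u_n$ be unitaries in $D$. They lie in some $F_l$, so conjugation
by $u_i$ commutes with $q_m$ for $m>l$, and hence with every $\Pi_k$ on
$\ch_\infty$. The projections $e_{u_iQ_iu_i^*}$ therefore also satisfy the
hypotheses of Lemma \ref{norm}(i), and their sum is at most $c$. For a vector of
$\cm_\infty$ given by a norm bounded sequence, the quadratic form of this sum is
$\|\cdot\|_2$-continuous in the $u_i$. Since the unitaries of $D$ are
$\|\cdot\|_2$-dense in those of $M$, we conclude that $\nu\le c$.

For $m$ of type $0$ let $y_m$ be a unitary of trace zero in $G_m$. This sequence
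gives a unit vector $\xi$ in $\cm_\infty\cap\ran\Pi_0$, and $S_i\xi=s_i\xi$ by
Lemma \ref{plant}(ii). Lemma \ref{norm}(ii) provides a nonzero vector $\eta$ in
$\cm_\infty$ with $H\eta=c\eta$. Thus $\nu=c$.

Finally, for arbitrary subfactors consider the strongly free position constructed
in the proof of Theorem \ref{main}. Here $\Pi_0=0$ and we may take $s_i=a_i$. The
argument for the upper bound gives $\nu\le c(\omega)$ for every $\omega>0$, and
so $\nu=c_0$.
\end{proof}

\section{Matroid Algebras and Composed Inclusions}

Because the automorphisms $\theta_i$ preserve $D$, the results apply directly to
positions in the sense of \cite{pow}.

\begin{cor}
Let $D_1,\dots,D_n$ be unital matroid subalgebras of $D$ whose weak closures are
proper even irreducible subfactors of finite index. Exclude the case of two
summands of index $2$. Then there is a family of inclusions
\[
\theta_1(D_1)\oplus\dots\oplus\theta_n(D_n)\subseteq D\otimes M_n(\C),
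\]
indexed by the nondegenerate interval $[c_0,n]$, which induce the same map on
$K_0$ and whose weak closures are in free position. No two are conjugate, either
algebraically, or after norm closure, or after weak closure.
\end{cor}

\begin{proof}
Take the positions of Theorem \ref{range}. Automorphisms of $D$ act trivially on
$K_0D$. An algebraic or C*-algebraic conjugacy preserves the trace and so extends
to the weak closures, where Proposition \ref{inv} applies.
\end{proof}

For example, for three summands of index 2 the interval is
$[\frac32+\sqrt2,\,3]$.

A pair $(Q_1,Q_2)$ also determines a single subfactor
$Q_1\subset\langle M,e_2\rangle$. If the pair is free then this subfactor is
irreducible and is a free composition in the sense of Bisch and Jones
\cite{bis-jon}, so that its standard invariant depends only on those of $P_1$ and
$P_2$.

\begin{cor}\label{comp}
Let $P_1,P_2$ be even and not both of index $2$. Then the free compositions given
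by Theorem \ref{range} fall into continuum many isomorphism classes.
\end{cor}

\begin{proof}
An irreducible inclusion of finite index has only finitely many intermediate
subfactors \cite{wat}. Once the intermediate subfactor $M$ is specified, the
inclusion $M\subset\langle M,e_2\rangle$ determines $Q_2$ up to conjugation by a
unitary of $M$ \cite{pim-pop}, and so determines $\nu$. Each isomorphism class
therefore accounts for only finitely many values in $[c_0,2]$.
\end{proof}

\noindent{\bf Remarks.} 1. Popa has conjectured that a nonamenable standard
invariant never determines a hyperfinite subfactor
\cite[Conjecture 6.3.3]{pop-rep}. Continuous families with a common standard
invariant are given in \cite{bnp}, \cite{bro-vae} and \cite{bis-nic}, and
Corollary \ref{comp} is a further instance. The general conjecture is not settled
here. Our construction depends on being able to move each subfactor independently
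of the others, and it does not apply when there are relations between their
bimodules.

2. Theorem \ref{range} gives the range of $\nu$ but it is not a classification of
positions. We also leave open the determination of all the possible spectra of
$e_1e_2e_1$ for a given pair of subfactors.

\end{document}
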